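\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]

\begin{document}

\title{Exact evaluation of multi-server queues\\ with Poisson input is \#P-hard}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Using light-traffic expansions, we show that the Pollaczek--Khinchine formula
has no efficiently computable extension to the \textit{first-in-first-out}
(FIFO) $M/G/c$ queue, unless every counting problem in \#P can be solved in
polynomial time. For each fixed $c\ge2$ and each interval of stable loads, it
is \#P-hard to compute $k$ bits of the stationary mean delay, or of the
probability of delay, when service times take finitely many values. Under the
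exponential time hypothesis (ETH), an error of $\epsilon$ costs time at least a
fixed power of $1/\epsilon$, so simulation is optimal up to the value of that
power. We also treat hyperexponential service times with $m$ phases. When $c$ is
part of the input, the problem is \#P-hard even if the data are written in unary
and the service rates are nearly equal. Finally, under ETH, the exponent of any
polynomial-time algorithm for $c$ servers must grow linearly in $c$, as it does
for matrix-analytic methods.
\end{abstract}

\section{Introduction}

Much work has gone into the \textit{exact simulation} of the FIFO multi-server
queue in steady state. Algorithms for Poisson arrivals were given by Sigman
\cite{S1,S2} and by Connor and Kendall \cite{CK}. Renewal arrivals were handled
by Blanchet, Dong and Pei \cite{BDP} and by Blanchet, Pei and Sigman \cite{BPS}.
These papers are motivated by the belief that the stationary distribution cannot
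be computed explicitly. In the present paper we prove a precise form of that
belief, for Poisson arrivals and for the two most basic performance measures.

Let $D$ denote stationary delay, $\lambda$ the arrival rate, $S$ a service time
and $\rho=\lambda E(S)$ the load. With one server,
\begin{equation}\label{e:PK}
E(D)=\frac{\lambda E(S^2)}{2(1-\rho)},\qquad P(D>0)=\rho .
\end{equation}
With $c$ servers and exponential service times there is Erlang's delay formula.
Finding a counterpart for the $M/G/c$ queue is one of the oldest problems in the
subject; see Kingman \cite{King}. For $c=2$ the problem has been reduced to
functional and integral equations \cite{Hok,Coh,KMST}. For hyperexponential or
phase-type service times with $m$ phases there are exact algorithms
\cite{deS,Neuts,RL}, but they work with matrices of order $\binom{m+c-1}{c}$.
On the negative side, Gupta, Harchol-Balter, Dai and Zwart \cite{GHDZ} showed
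that two moments of $S$ do not determine $E(D)$, even approximately. That leaves
open the existence of a tractable formula using the whole distribution.

Any such formula should at least deliver $k$ correct bits in time polynomial in
$k$ and in the size of the data, as (\ref{e:PK}) does. We show that this task is
\#P-hard as soon as $c=2$ (Theorem~\ref{t:fixed}). Under ETH we show further
that the cost of an error $\epsilon$ is a power of $1/\epsilon$, and that the
growth of order $m^c$ in the phase-type algorithms is unavoidable, up to a
constant factor in the exponent (Theorem~\ref{t:hyper}).

Earlier hardness results for queues concern networks: blocking probabilities in
loss networks \cite{LMK}, optimal control \cite{PT}, and stationary probabilities
of constrained random walks and related queueing systems \cite{Gam}. The closest
result we know of is due to Moseley, Pruhs, Uetz and Zhou \cite{MPUZ}. They prove
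that it is \#P-hard to evaluate list scheduling of a finite set of jobs, each
with its own distribution, when the number of machines is part of the input. In
all these settings the network or the job list can be tailored to the problem
being encoded. In an $M/G/c$ queue the customers are independent and identically
distributed (iid) and arrive at random, so the encoding must survive averaging
over all orders and arrival times. Formula (\ref{e:PK}) shows that for $c=1$ it
does not.

Our method is to recover high-order light-traffic coefficients \cite{RS} from
values at a given load, and then to show that the singularities of these
coefficients count solutions of linear equations. Several tools are borrowed.
Interpolation in counting reductions goes back to Valiant \cite{Val}. Dyer and
Frieze \cite{DF} read a knapsack count off a piecewise polynomial volume. Passing
between values and Taylor coefficients through a domain of analyticity is
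familiar from Barvinok's method \cite{Bar}. Long jobs that block servers also
appear in \cite{MPUZ}, and the clock in Section~\ref{s:hyper} is in the spirit of
Feynman \cite{Fey}. The main new ingredients are Propositions~\ref{p:wall} and
\ref{p:pole}, which identify the singularities.

\section{The FIFO $M/G/c$ model}\label{s:model}

Customers arrive in a Poisson process of rate $\lambda$, bring iid service times
with distribution $G$, and wait in one line for $c$ identical servers. We
describe the input by the measure $\nu=\lambda G$ on $(0,\infty)$, so that
$\rho=\int s\,\nu(ds)$. The Kiefer--Wolfowitz workload vector satisfies
\begin{equation}\label{e:KW}
\mathbf W_{n+1}=\mathcal R(\mathbf W_n+S_n\mathbf e_1-T_n\mathbf 1)^+ .
\end{equation}
Here the $T_n$ are the interarrival times, $\mathbf e_i$ is a coordinate vector,
$\mathbf 1$ is the vector of ones, and $\mathcal R$ sorts in increasing order.
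For $\rho<c$ the chain has a stationary distribution \cite[Ch.~XII]{Asm}, and $D$
is distributed as its first coordinate. We fix $a\in\{0,1\}$ throughout, and put
\[
f(x)=x^aI(x>0),\qquad F(\nu)=E(f(D)).
\]
Thus $F$ is the probability of delay if $a=0$ and the mean delay if $a=1$.

An instance consists of a rational $\lambda$ and a distribution $G$ given by
finitely many rational numbers. Its \textit{size} is the length of this
description in binary. To \textit{evaluate} $F$ is to output a rational number
within $\epsilon=2^{-k}$ of $F(\nu)$, where $k$ is given in unary. Hardness is
meant under polynomial-time Turing reductions. ETH is the hypothesis that, for
some $\kappa>0$, 3-SAT with $n$ variables cannot be decided in time
$O(2^{\kappa n})$.

\begin{theo}\label{t:fixed}
Fix $c\ge2$ and $0<\rho_-<\rho_+<c$. Consider the instances in which $G$ has
finite support in $(0,1]$, $E(S)\ge1/2$, and $\rho\in[\rho_-,\rho_+]$.
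\begin{enumerate}
\item[(a)] Evaluating $F$ is \#P-hard.
\item[(b)] Under ETH there is a $\gamma=\gamma(c,\rho_-,\rho_+)>0$ such that no
algorithm evaluates $F$ in time
$\mathrm{poly}(\mathrm{size})\,\epsilon^{-\gamma}$.
\end{enumerate}
\end{theo}

\begin{theo}\label{t:hyper}
Fix $0<\delta_0\le1$. Consider the instances in which $G$ is a finite mixture of
exponential distributions with rates in $[1,1+\delta_0]$.
\begin{enumerate}
\item[(a)] If $c$ is part of the input, evaluating $F$ is \#P-hard, even when $c$
and all numerators and denominators are written in unary.
\item[(b)] Under ETH there are absolute constants $\gamma>0$ and $c_0$ with the
following property. For each fixed $c\ge c_0$ and $0<\rho_-<\rho_+<c$, no
algorithm evaluates $F$ on the instances with $\rho\in[\rho_-,\rho_+]$ in time
$O((\mathrm{size}+k)^{\gamma c})$.
\end{enumerate}
\end{theo}

By Little's law, both theorems also hold for the mean queue length. Shrinking
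the interval, we may take $\rho_\pm$ to be rational.

Both proofs start from the same counting problem. Given a $p\times v$ matrix
$\mathbf B$ of zeros and ones, with at most three ones in each row, count the
solutions of
\begin{equation}\label{e:exact}
\mathbf B\mathbf x=\mathbf 1,\qquad \mathbf x\in\{0,1\}^v .
\end{equation}
We write $Q=p+v$, and may assume $p,v\ge2$. This problem is \#P-hard, since it
includes counting the perfect matchings of a 3-regular bipartite graph \cite{DL}.
Under ETH there is a $\kappa_0>0$ such that solvability of (\ref{e:exact}) cannot
be decided in time $O(2^{\kappa_0Q})$. This follows from the sparsification lemma
\cite{IPZ} and the linear-size reduction of 3-SAT to one-in-three satisfiability
\cite{Sch}.

\section{Why we can assume that traffic is light}\label{s:light}

Let $\mathcal C$ be a set of $N$ customers with arrival times $t_i<0$ and service
times $s_i>0$, and let $\sigma=s_1+\cdots+s_N$. Feed an initially empty queue
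with $\mathcal C$, and let $\phi(\mathcal C)$ be $f$ of the delay that one more
customer would have on arriving at time $0$. Define
\begin{gather}
\nabla\phi(\mathcal C)=\sum_{\mathcal C'\subseteq\mathcal C}
(-1)^{|\mathcal C\setminus\mathcal C'|}\phi(\mathcal C'),\qquad
\Phi_N(\mathbf s)=\int_{(-\infty,0)^N}\nabla\phi(\mathcal C)\,d\mathbf t,
\nonumber\\
L_N(\nu)=\frac1{N!}\int\Phi_N(\mathbf s)\,\nu^{\otimes N}(d\mathbf s).
\label{e:LN}
\end{gather}
We add a superscript $(c)$ when the number of servers has to be shown. The next
lemma is a form of the standard light-traffic expansion \cite{RS}, with constants
that do not depend on $c$.

\begin{lemm}\label{l:light}
The function $\Phi_N$ is symmetric, continuous and homogeneous of degree $N+a$,
and $|\Phi_N(\mathbf s)|\le(2\sigma)^N(1+\sigma)$. If
$M=\int e^{s/2}\nu(ds)$, then $|L_N(\nu)|\le4(8M)^N$. If $M<1/8$, then
$F(\nu)=\sum_{N\ge1}L_N(\nu)$.
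\end{lemm}

\begin{proof}
Call the busy periods of a \textit{single-server} queue fed by $\mathcal C$ its
\textit{clusters}. Their total length is $\sigma$. The $c$-server queue works at
rate at least $1$ whenever it is not empty. So, fed by any subset
$\mathcal C'$, it is empty outside the clusters. Hence $\phi(\mathcal C')$
depends only on the customers in the cluster containing $0$. If some customer
lies outside that cluster, the terms of $\nabla\phi$ cancel in pairs. The
integrand therefore vanishes off $[-\sigma,0)^N$, and it is bounded by
$2^N(1+\sigma)$.

Symmetry and homogeneity are clear. Continuity follows by dominated convergence,
since for almost every $\mathbf t$ no departure falls exactly at $0$. The bound
on $L_N$ follows from $\sigma^N/N!\le4^Ne^{\sigma/4}$ and
$1+\sigma\le4e^{\sigma/4}$.

Finally, let $\mathcal C_T$ consist of the Poisson arrivals in $[-T,0)$.
Condition on their number and expand the factor $e^{-\lambda T}$. This gives
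$E(\phi(\mathcal C_T))$ as the series $\sum_NL_N(\nu)$ with all $t_i$ restricted
to $[-T,0)$. Now let $T\to\infty$. The expectation increases to $F(\nu)$ by
Loynes' construction, and the series converges by domination.
\end{proof}

Analyticity in the arrival rate has been studied for general Poisson driven
systems \cite{Zaz}. We need a version that is uniform in $G$.

\begin{lemm}\label{l:analytic}
Given $c$ and $\rho_+<c$, there are $\eta>0$ and $C<\infty$ with the following
property. If $\nu$ has load at most $\rho_+$ and $\int e^{s/2}\nu(ds)\le4c$, then
$z\mapsto F(z\nu)$ extends analytically to all complex $z$ within distance $\eta$
of $[0,1]$, and is bounded there by $C$.
\end{lemm}

As a result, the light-traffic coefficients can be computed from values at any
load, and the precision needed grows only by a constant factor.

\begin{prop}\label{p:recover}
Suppose that $E(e^{S/2})\le2$ and that $E(S)\ge1/2$ is a given rational number.
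Then $L_N(G)$ can be computed to within $2^{-k}$ from $O(N+k)$ values
$F(\lambda G)$, each known to $O(N+k)$ bits. The time required is bounded by a
polynomial of absolute degree. The rates $\lambda$ can be chosen in either of two
ways:
\begin{enumerate}
\item[(i)] with $\lambda E(S)\in[\rho_-,\rho_+]$, the implied constants depending
only on $c$ and $\rho_\pm$;
\item[(ii)] as fractions in $(0,1/100]$ with denominators $O(N+k)$, the implied
constants being absolute.
\end{enumerate}
\end{prop}

The proposition is proved in Section~\ref{a:cont} and Lemma~\ref{l:analytic} in
Section~\ref{a:proofs}.

\section{The $M/H_m/c$ model}\label{s:paths}

Suppose now that customers of type $j$ arrive at rate $w_j$ and have exponential
service times with rate $\mu_j$, for $1\le j\le m$. We write
$L_N(\mathbf w,\boldsymbol\mu)$ for $L_N(\nu)$. A state $x$ consists of the
multiset $A$ of types in service and the list of types in line. It is
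\textit{full} if $|A|=c$. We write $x=A$ when nobody waits. Sums and products
over a multiset count multiplicities, and $\mu(x)=\mu(A)=\sum_{j\in A}\mu_j$.

A \textit{path} starts from the empty state, leaves it at the first step, and
never returns to it. It has three kinds of steps:
\begin{itemize}
\item an arrival of type $j$, with weight $w_j$;
\item the departure of a specified customer in service, with weight $\mu_j$ if
that customer has type $j$;
\item a \textit{void} arrival of type $j$, with weight $-w_j$, which leaves the
state unchanged.
\end{itemize}
The weight of a path is the product of the weights of its steps and of one factor
$1/\mu(x)$ for the state $x$ reached by each step. Its \textit{order} is the
number of arrival steps, real or void. Let $\pi_n(x)$ be the total weight of the
paths of order $n$ that end at $x$.

Let $u(x)$ be the expectation of $f$ of the delay of a customer who finds state
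$x$. It vanishes unless $x$ is full. For full $x$, it equals $1$ if $a=0$. If
$a=1$, then
\[
u(x)=\sum\frac1{\mu(x_0)}\prod_{i=1}^l\frac{\mu_{j_i}}{\mu(x_i)},
\]
summed over all sequences of departures $x=x_0\to\cdots\to x_l$, $l\ge0$, through
full states, where $j_i$ is the type of the $i$th departure. Put
\[
Z_n=\sum_x\pi_n(x),\qquad Y_n=\sum_x\pi_n(x)u(x).
\]
So $Y_n$ is the total weight of the paths of order $n$ that end in a full state,
with one change when $a=1$. In that case each path also has one \textit{probe}
step, taken in a full state after the last arrival step. The probe has weight $1$
and leaves the state unchanged.

\begin{lemm}\label{l:paths}
We have
\begin{equation}\label{e:paths}
L_N(\mathbf w,\boldsymbol\mu)=\sum_{l\ge0}(-1)^l
\sum_{\substack{n_0+\cdots+n_l=N\\ n_i\ge1}}Y_{n_0}Z_{n_1}\cdots Z_{n_l}.
\end{equation}
Thus $L_N$ is a finite sum of terms, each a signed monomial in
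$(\mathbf w,\boldsymbol\mu)$ divided by at most $2N+1$ factors $\mu(A)$. Each term
has degree $N$ in $\mathbf w$ and degree $-N-a$ in $\boldsymbol\mu$.
\end{lemm}

\begin{proof}
Let $\pi$ be the stationary distribution and $\lambda=\sum_jw_j$. By regeneration
at the empty state, $\pi(x)/\pi(\emptyset)$ is a sum over the paths to $x$ without
void steps, with factors $1/(\lambda+\mu(\cdot))$ in place of $1/\mu(\cdot)$.
Expanding these factors in powers of $\lambda$ produces the void steps.

The expansion converges absolutely for small $\lambda$. Indeed, the departure
weights from $x$ add up to $\mu(x)$, the other steps have total absolute weight
$2\lambda$, and there are at most $4^n$ ways to place the departures in a path of
order $n$. Hence $\sum_x|\pi_n(x)|\le(8\lambda/\min_j\mu_j)^n$. Also $u(x)=O(n)$
on the states involved. Since Poisson arrivals see time averages,
$F=\sum_nY_n/(1+\sum_nZ_n)$. Comparing with Lemma~\ref{l:light} gives
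(\ref{e:paths}).
\end{proof}

From now on we use (\ref{e:paths}) to define $L_N$ as a rational function, so
that weights and rates may be negative. We will need the lowest orders
explicitly. Let $\omega(A)=\prod_{j\in A}w_j/\mu_j$, and let $A!$ be the product
of the factorials of the multiplicities in $A$.

\begin{lemm}\label{l:low}
For $1\le n\le c$, we have $\pi_n(A)=\omega(A)/A!$ if $|A|=n$, and $\pi_n$
vanishes on all other states. For $|A|=c-1\ge1$,
\begin{equation}\label{e:source}
\mu(A)\pi_{c+1}(A)=\frac{\omega(A)}{A!}\sum_{b,i=1}^m
\frac{w_bw_i}{\mu(A)+\mu_b}
\Bigl[\sum_{j\in A+b}\frac{\mu_j}{\mu(A)+\mu_b+\mu_i-\mu_j}-1\Bigr].
\end{equation}
\end{lemm}

\begin{proof}
Write $\tilde\pi_n(x)=A!\,\pi_n(x)$, with $\tilde\pi_0$ the indicator of the empty
state. Splitting off the last step gives, when $n\le c$ or $|A|<c$,
\begin{equation}\label{e:rec}
\mu(A)\tilde\pi_n(A)=\sum_{j\in A}w_j\tilde\pi_{n-1}(A-j)
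-\lambda\tilde\pi_{n-1}(A)+\sum_b\mu_b\tilde\pi_n(A+b).
\end{equation}
Since $\pi_n$ vanishes on states with more than $n$ customers, this determines
$\pi_n$ for $n\le c$. The stated product form solves it.

At order $c+1$, a full multiset $B$ with one customer of type $j$ waiting has
$\tilde\pi_{c+1}(B,j)=w_j\omega(B)/\mu(B)$. Therefore
\begin{align*}
\mu(B)\tilde\pi_{c+1}(B)
&=-\lambda\omega(B)+\sum_{j\in B}\sum_i\mu_i\tilde\pi_{c+1}(B-j+i,j)\\
&=\omega(B)\sum_iw_i\Bigl[\sum_{j\in B}\frac{\mu_j}{\mu(B)+\mu_i-\mu_j}-1\Bigr].
\end{align*}
For $n=c+1$ and $|A|=c-1$, only the last sum in (\ref{e:rec}) survives.
Substituting $B=A+b$ gives (\ref{e:source}).
\end{proof}

\section{Counting with a queue: The case of fixed $c$}\label{s:fixed}

\subsection{Two servers}

Suppose that one server holds a customer with service time $s_0$ while the other
serves $n$ customers in succession. The kernel $\Phi^{(2)}_{n+1}$ detects whether
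$s_0=s_1+\cdots+s_n$. Its first two derivatives in $s_0$ are continuous there,
but the third is not.

\begin{prop}\label{p:wall}
Let $n\ge2$. There is a homogeneous polynomial $J$ of degree $n-2+a$, with
nonnegative coefficients and $J(\mathbf 1)\ge1$, such that the following holds
for all $\mathbf s\in[1,1+\frac1{4n}]^n$. With $\sigma=s_1+\cdots+s_n$, the
function $s_0\mapsto\Phi^{(2)}_{n+1}(s_0,\mathbf s)$ equals a polynomial $p_-$ on
$[n-\frac12,\sigma]$ and a polynomial $p_+$ on $[\sigma,n+\frac12]$. Both have
degree at most $n+2$, and
\[
p_-(s_0)-p_+(s_0)=\tfrac16J(\mathbf s)(\sigma-s_0)^3+O((\sigma-s_0)^4).
\]
\end{prop}

The proof uses a standard fact about multivariate truncated powers
\cite[Ch.~7]{DP}. Let $\boldsymbol\xi_1,\dots,\boldsymbol\xi_l$ be nonzero vectors
in $\mathbb R_+^d$ that span $\mathbb R^d$, and call the hyperplanes spanned by
some of them \textit{walls}. Then
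$\prod_i\langle\boldsymbol\xi_i,\boldsymbol\mu\rangle^{-1}$ is the Laplace
transform of a function that is a homogeneous polynomial of degree $l-d$ on each
component of the complement of the walls. Multiplying the transform by a monomial
differentiates this function in the sense of distributions, and creates no new
walls.

\begin{proof}
Take $c=2$ and types $0,1,\dots,n$ in Section~\ref{s:paths}. By (\ref{e:LN}), the
Laplace transform of $\Phi_{n+1}$ is the coefficient of $w_0\cdots w_n$ in
$L_{n+1}(\mathbf w,\boldsymbol\mu)$, divided by $\mu_0\cdots\mu_n$. By
Lemma~\ref{l:paths}, it is a sum of terms of the kind just described, with vectors
$\mathbf e_i$ and $\mathbf e_i+\mathbf e_j$. The polynomial pieces have degree
$n+1+a$.

\textit{Regular terms.} A normal vector $\mathbf y$ of a wall is determined up to
scale by equations of the forms $y_i=0$ and $y_i=-y_j$. Its vector of signs solves
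the same equations, so we may take $y_i\in\{0,\pm1\}$. In the stated range of
$(s_0,\mathbf s)$, the only possible wall with $y_0\ne0$ is therefore
$s_0=\sigma$. Among our vectors, only the $\mathbf e_0+\mathbf e_i$ lie in this
hyperplane, and all $n$ of them are needed to span it. Call a term
\textit{regular} if some $\mu_0+\mu_i$ is missing from its denominator. For
$\mathbf s$ off finitely many hyperplanes, a regular term contributes a single
polynomial in $s_0$ on $[n-\frac12,n+\frac12]$.

\textit{The remaining terms.} Each type is used exactly once. So the remaining
terms come from paths in $Y_{n+1}$ in which customer $0$ is in service together
with every other customer. Such a path has no void steps. Let $i_1,\dots,i_n$ be
the order in which the other customers are served. The first two arrivals must be
$0$ and $i_1$, and their two possible orders together contribute
\[
\Bigl(\frac1{\mu_0}+\frac1{\mu_{i_1}}\Bigr)\frac1{\mu_0+\mu_{i_1}}
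=\frac1{\mu_0\mu_{i_1}}.
\]
After these two steps, suppose that $d_k$ steps lead to a state with $\{0,i_k\}$
in service, and $g$ steps lead to the state $\{0\}$. Exactly the customers
$i_1,\dots,i_{n-1}$ depart. So the contribution to the Laplace transform is
\[
\mu_0^{-g-2}\,\mu_{i_1}^{-1}\,\mu_{i_n}^{-1}\prod_{k=1}^n(\mu_0+\mu_{i_k})^{-d_k}.
\]
Here $d_k\ge1$ for $k\ge2$, and the term is regular if $d_1=0$. Otherwise, with
$\Delta=\sigma-s_0$, it is the transform of
\begin{equation}\label{e:spline}
\int_0^{s_{i_1}}\!\!\int_0^{s_{i_n}}
\frac{\bigl((x+y-\Delta)^+\bigr)^{g+1}}{(g+1)!}
\prod_{k=1}^n\frac{\tau_k^{d_k-1}}{(d_k-1)!}\,dy\,dx ,
\end{equation}
where $\tau_1=s_{i_1}-x$, $\tau_n=s_{i_n}-y$, and $\tau_k=s_{i_k}$ for the other
$k$.

For $\Delta\le0$, (\ref{e:spline}) is a polynomial. For $0<\Delta<1$, it differs
from that polynomial by an integral over the triangle $x+y<\Delta$. The
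difference is a polynomial divisible by $\Delta^{g+3}$, and for $g=0$ it equals
\[
\frac{\Delta^3}6\prod_{k=1}^n\frac{s_{i_k}^{d_k-1}}{(d_k-1)!}+O(\Delta^4).
\]
Let $J$ be the sum of these products over the terms with $g=0$ and $d_1\ge1$. They
all have $\sum_kd_k=2n-2+a$, which gives the degree of $J$. For each of the $n!$
orders there is a path in which all arrivals, and the probe if there is one,
precede the first departure. It contributes $1/(n-2+a)!$ to $J(\mathbf 1)$, so
$J(\mathbf 1)\ge1$.

We have shown that $\Phi_{n+1}$ minus the sum of the functions (\ref{e:spline}) is
a polynomial in $s_0$ of degree at most $n+2$, for a dense set of $\mathbf s$. By
continuity this holds for all $\mathbf s$.
\end{proof}

\subsection{Why we can assume that $c=2$}

A long customer removes one server for a time. The following identity makes this
exact; its proof is in Section~\ref{a:proofs}.

\begin{lemm}\label{l:long}
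For $c\ge2$ and $y\ge4(s_1+\cdots+s_N)$,
\[
\Phi^{(c)}_{N+1}(y+1,\mathbf s)-\Phi^{(c)}_{N+1}(y,\mathbf s)
=\Phi^{(c-1)}_N(\mathbf s)-\Phi^{(c)}_N(\mathbf s).
\]
\end{lemm}

By (\ref{e:LN}), the coefficient of $x$ in the polynomial
$L_{N+1}(\nu+x\delta_y)$ is
\begin{equation}\label{e:polar}
\frac1{N!}\int\Phi_{N+1}(y,\mathbf s)\,\nu^{\otimes N}(d\mathbf s).
\end{equation}

\begin{lemm}\label{l:access}
Suppose that we have an oracle for the problem of Theorem~\ref{t:fixed}. Let $\nu$
be a sum of $m$ unit masses at rational points of $(0,H]$, where $H$ is an
integer. Then $L_N^{(2)}(\nu)$ can be computed to within $2^{-k}$ in time
polynomial in $N$, $k$ and the length of the data. Each oracle call asks for
$O(k+N\log(2NmH))$ bits.
\end{lemm}

\begin{proof}
The coefficients of a polynomial of degree $N$ can be found from its values at
$N+1$ consecutive integers in $[0,X]$. By Lagrange's formula, errors grow by a
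factor of at most $(N+1)(X+1)^N$.

We first compute $L_N^{(c)}(\nu)$. By homogeneity we may scale the atoms into
$(0,1]$, at the cost of a factor $H^{N+a}$. For $x=m,\dots,m+N$, the distribution
$(\nu+x\delta_1)/(m+x)$ has mean at least $1/2$. So
Proposition~\ref{p:recover}(i) gives $L_N^{(c)}(\nu+x\delta_1)$, and we
interpolate to $x=0$.

Next suppose that the assertion holds with $c'\ge3$ servers in place of $2$.
Interpolation gives (\ref{e:polar}) for $y=4NH$ and $y=4NH+1$. Then
Lemma~\ref{l:long} gives $L_N^{(c'-1)}(\nu)$, within the same bounds. We do this
$c-2$ times.
\end{proof}

\subsection{Proof of Theorem~\ref{t:fixed}}

We count the solutions of (\ref{e:exact}) in four steps.

\begin{enumerate}
\item \textit{Reduce to one equation.} Split the variables into
$n=\lceil Q/\log_2Q\rceil$ blocks, numbered $0,\dots,n-1$, each with at most
$\lceil\log_2Q\rceil$ variables. To each assignment $\xi$ of block $b$, extended
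by zeros, attach the integer
\[
(n+1)^b+(n+1)^n\sum_{i=1}^p4^{i-1}(\mathbf B\xi)_i .
\]
List these integers as $q_1,\dots,q_m$, where $m\le2nQ$, and put
\[
q=\sum_{b=0}^{n-1}(n+1)^b+(n+1)^n\sum_{i=1}^p4^{i-1}.
\]
Let $X$ be the number of tuples $(j_1,\dots,j_n)$ with
$q_{j_1}+\cdots+q_{j_n}=q$. The $n$ lowest digits in base $n+1$ produce no
carries, so such a tuple uses each block once. The digits in base $4$ then produce
no carries either. Hence $X$ is $n!$ times the number of solutions of
(\ref{e:exact}). If $q_{\max}$ is the largest of all these integers, then
$\log q_{\max}$ and $n\log(nm)$ are both $O(Q)$.

\item \textit{Choose the service times.} Put $\delta=1/(32nm^nq_{\max})$,
$s_j=1+\delta q_j$ and $y=n+\delta q$, and let
\[
g(s_0)=\sum_{j_1,\dots,j_n}\Phi^{(2)}_{n+1}(s_0,s_{j_1},\dots,s_{j_n}).
\]
By (\ref{e:polar}) and Lemma~\ref{l:access}, we can compute $g$ near $y$ to
$O(Q)$ bits in polynomial time, asking the oracle for $O(Q)$ bits.

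\item \textit{Measure the jump.} For a rational $0<h<\delta/2$, compute
\[
\widehat J=\frac3{2h^3}\bigl[g(y-2h)-4g(y-h)+6g(y)-4g(y+h)+g(y+2h)\bigr].
\]
The polynomials $p_\pm$ of Proposition~\ref{p:wall} are bounded by
$2^{O(n\log n)}$ on intervals of length at least $1/4$, by Lemma~\ref{l:light}.
By Markov's inequality for polynomials, their fourth derivatives obey a bound of
the same form there. A tuple not counted in $X$ has $|\sigma-y|\ge\delta$, so it
contributes at most $2^{O(n\log n)}h$ to $\widehat J$ in absolute value. The
fourth difference of $((y-s_0)^+)^3/6$ is $2h^3/3$. So a tuple counted in $X$
contributes $J(s_{j_1},\dots,s_{j_n})$, up to the same error. By the positivity
and degree of $J$,
\[
J(\mathbf 1)\le J(s_{j_1},\dots,s_{j_n})\le(1+\delta q_{\max})^nJ(\mathbf 1)
\le\Bigl(1+\frac1{16m^n}\Bigr)J(\mathbf 1).
\]
Take $h=2^{-CQ}$ with a large constant $C$, and use $O(Q)$ bits of $g$. We obtain
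$(X+\vartheta)J(\mathbf 1)$, for some $\vartheta\in[0,1/16]$, to within
$1/(32m^n)$.

\item \textit{Normalize.} The same calculation with the single atom $1$ and $y=n$
gives $J(\mathbf 1)$ to within $1/(32m^n)$. Since $J(\mathbf 1)\ge1$ and
$X\le m^n$, the integer nearest to the ratio of the two results is $X$.
\end{enumerate}

This is a polynomial-time reduction, which proves (a). Every oracle call has
$1/\epsilon=2^{O(Q)}$. An algorithm as in (b) would therefore solve
(\ref{e:exact}) in time $\mathrm{poly}(Q)2^{O(\gamma Q)}$. For small $\gamma$ this
contradicts ETH. \qed

\section{Counting with a queue: The case of hyperexponential service
times}\label{s:hyper}

For positive rates, $L_N(\mathbf w,\boldsymbol\mu)$ has no singularities. It is a
rational function, however, and so its values at positive rates determine its
poles. We use a pole of high order.

\subsection{The leading pole}

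Let $c\ge4$ and
\[
\mu_j=y_j+\theta_jt,\qquad y_j\in\mathbb R,\quad\theta_j>0 .
\]
Define $y(A)$ and $\theta(A)$ by summing over $A$. A multiset with
$1\le|A|\le c$ is \textit{neutral} if $y(A)=0$. The factor $1/\mu(A)$ equals
$1/(\theta(A)t)$ if $A$ is neutral, and is regular at $t=0$ otherwise. We make two
assumptions.

\medskip
\textit{Assumption (A1):} Every neutral multiset has exactly $c-1$ members.

\textit{Assumption (A2):} One type $*$, with weight $w_*=\beta$, belongs to no
neutral multiset. The other types form pairs of \textit{twins}, with equal values
of $y_j$ and opposite weights $w_j$.
\medskip

By (A1), nobody waits in a neutral state. A \textit{segment} is a sequence of
steps from a neutral state to a neutral state, with no neutral or empty state in
between. We weight it like a path, but omit the factor $1/\mu$ of its final state.
An \textit{exchange} is a segment of four steps in which two customers arrive and
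two of the original customers leave. Let $\Gamma(A,A')$ be the total weight at
$t=0$ of the exchanges from $A$ to $A'$. For neutral $A$, put
\[
U(A)=\frac1{A!\,y_*}\Bigl(\prod_{j\in A}\frac{w_j}{y_j}\Bigr)
\sum_{j\in A}\frac{y_j}{2y_*-y_j}.
\]
The denominators are nonzero by (A1). We write $[\beta^3]$ for the coefficient of
$\beta^3$.

\begin{prop}\label{p:pole}
Under (A1) and (A2), for $r\ge1$ and $N=c+2r$,
\begin{equation}\label{e:pole}
\lim_{t\to0}t^r[\beta^3]L_N=\frac1{y_*^{1+a}}
\sum_{A_1,\dots,A_r\ \mathrm{neutral}}
\frac{U(A_1)\Gamma(A_1,A_2)\cdots\Gamma(A_{r-1},A_r)}
{\theta(A_1)\cdots\theta(A_r)} .
\end{equation}
Moreover, let $A$ and $A'=A-i-j+k+l$ be neutral. Suppose that the members of
$A+k+l$ are distinct and that $\{y_i,y_j\}\cap\{y_k,y_l\}=\emptyset$. Then
\begin{equation}\label{e:Gamma}
\Gamma(A,A')=w_kw_l(y_k+y_l)\Bigl(\frac1{y_k^2}+\frac1{y_l^2}-\frac1{y_ky_l}\Bigr).
\end{equation}
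\end{prop}

\begin{proof}
Let $M_g(A',A)$ be the total weight of the segments from $A'$ to $A$ with $g$
arrival steps. Clearly $M_0=0$. Let $I_n(A)$ be the total weight, with the last
factor omitted, of the paths of order $n$ that end at $A$ and visit no neutral
state earlier. All of these are regular at $t=0$. For neutral $A$,
\begin{equation}\label{e:renewal}
\theta(A)\,t\,\pi_n(A)=I_n(A)+\sum_{g\ge1}\ \sum_{A'\ \mathrm{neutral}}
\pi_{n-g}(A')M_g(A',A).
\end{equation}

\textit{One arrival creates no pole.} We claim that $M_1=0$ at $t=0$. A void
arrival of type $j$ has weight $-w_j$. It cancels the segment in which a customer
of type $j$ arrives and leaves at once, whose weight is $w_j$. In any other
segment with $g=1$, an original customer of type $i$ leaves and one of type $j$
arrives, with $y_i=y_j$. The two orders of these steps have weights $w_jy_i/y_j$
and $w_jy_i/(-y_i)$, which cancel.

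\textit{Pole orders.} Put $o(n)=\max\{0,\lfloor(n-c+1)/2\rfloor\}$. We claim that,
for neutral $A$, the pole of $\pi_n(A)$ at $t=0$ has order at most $o(n)$. For
$n\le c$ this follows from Lemma~\ref{l:low}. For $n>c$ it follows by induction
from (\ref{e:renewal}), because $M_1=O(t)$ and $o(n)=o(n-2)+1$.

Let $p_r(A)=\lim_{t\to0}t^r\pi_{c-1+2r}(A)$. For $r\ge2$ and $n=c-1+2r$, we have
$o(n-1)=r-1$ and $o(n-3)=r-2$. So only $g=2$ contributes to this limit, and
\begin{equation}\label{e:transfer}
\theta(A)p_r(A)=\sum_{A'}p_{r-1}(A')\,M_2(A',A)\big|_{t=0}.
\end{equation}
For $r=1$ we use (\ref{e:source}). At $t=0$ its summand is $w_bw_i$ times a
function of $y_b$ and $y_i$. Twins therefore cancel, and only $b=i=*$ remains.
This gives $\theta(A)p_1(A)=\beta^2U(A)$.

\textit{The end of the path.} Split each path at its last neutral state, if it has
one. This shows that $Z_n$ has pole order at most $o(n)\le(n-1)/2$. To get from a
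neutral state to a full state takes at least one arrival. So $Y_n$, which vanishes
for $n<c$, has pole order at most $o(n-1)\le(n-c)/2$ for $n\ge c$. A term of
(\ref{e:paths}) thus has pole order at most $r-l/2$, and only $Y_N$ can have a
pole of order $r$.

In $Y_N$, such a pole requires exactly one arrival step after the last neutral
state $A$. The path then ends at $A+j$, and this last step contributes
$w_j/y_j^{1+a}$ at $t=0$, including the factor $u(A+j)$. Twins cancel again, so
\[
\lim_{t\to0}t^rL_N=\beta y_*^{-1-a}\sum_Ap_r(A).
\]

The two ends of the path supply the factor $\beta^3$, so we may put $\beta=0$ in
$M_2$. Consider a segment with an arrival that is void, or whose customer leaves
within the segment. Replace the first such arrival by its twin. This keeps the
endpoints and reverses the sign of the weight at $t=0$. Only exchanges survive
this cancellation, and (\ref{e:pole}) follows from (\ref{e:transfer}).

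\textit{The weight of an exchange.} Under the stated conditions, all $24$ orders
of the four steps are segments. Suppose first that nobody had to wait. Each order
would then have weight $w_kw_ly_iy_j/(x_1(x_1+x_2)(x_1+x_2+x_3))$, where
$(x_1,\dots,x_4)$ is the corresponding arrangement of $(y_k,y_l,-y_i,-y_j)$. These
weights add up to zero, by the identity
\[
\sum_{\text{arrangements}}\frac1{x_1(x_1+x_2)(x_1+x_2+x_3)}
=\frac{x_1+x_2+x_3+x_4}{x_1x_2x_3x_4}.
\]
In fact a customer waits exactly when both arrivals come first. If $k$ arrives,
$l$ arrives, $i$ leaves and $j$ leaves, in that order, then the denominator is
$y_k^2y_j$ instead of $y_k(y_k+y_l)y_j$. Adding the four corrections of this kind
gives
\[
\Gamma(A,A')=w_kw_ly_iy_j\Bigl(\frac1{y_i}+\frac1{y_j}\Bigr)
\Bigl(\frac1{y_k^2}+\frac1{y_l^2}-\frac1{y_ky_l}\Bigr).
\]
Since $y_i+y_j=y_k+y_l$, this is (\ref{e:Gamma}).
\end{proof}

\subsection{Clocks and registers}\label{s:clock}

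We now choose the types so that (\ref{e:pole}) counts solutions of
(\ref{e:exact}). Put $d=c-2$. A neutral state will hold one \textit{clock}
customer and $d$ \textit{register} customers. The registers store an assignment of
the variables, and the clock checks the equations one at a time.

Split the variables into $d$ blocks, each with at most $\lceil v/d\rceil$
variables. For an assignment $\xi$ of a block, let $\langle\xi\rangle$ be the
integer with binary digits $\xi$. Let $b_i(\xi)=(\mathbf B\xi)_i$ for
$1\le i\le p$, and let $b_0(\xi)=0$. Fix an integer $V$ with
$0\le V\le d2^{\lceil v/d\rceil}$. Let $X_V$ be the number of solutions
$(\xi_1,\dots,\xi_d)$ of (\ref{e:exact}) with $\sum_h\langle\xi_h\rangle=V$. It is
enough to compute each $X_V$.

Put $R=pd$ and $\mathbf q(j)=(1,j,j^2)$. The \textit{main} types have labels in
$\mathbb Z^6$, as follows.
\begin{itemize}
\item There is a register $(h,i,\xi)$ for each $1\le h\le d$, each
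$0\le i\le p$, and each assignment $\xi$ of block $h$. Its label is
\[
\Bigl(h,\ \sum_{j=0}^{i-1}\mathbf q(jd+h),\ \langle\xi\rangle,\ b_i(\xi)\Bigr).
\]
\item There are clocks $(\ell,e)$ for $0\le\ell\le R$. Here $e=0$ if $\ell=0$,
$e=1$ if $\ell$ is a positive multiple of $d$, and $e\in\{0,1,2\}$ otherwise. The
label is
\[
\Bigl(-\frac{d(d+1)}2,\ -\sum_{j=1}^{\ell}\mathbf q(j),\ -V,\ -e\Bigr).
\]
\end{itemize}
Encode the label of type $j$ as one integer $z_j$, using its entries as digits in
a base that exceeds $2c$ times the absolute value of every entry. Then a signed
sum of at most $c$ of the $z_j$ vanishes exactly when the same sum of labels does.
Set
\[
y_j=1+\delta z_j\ \text{ for a register},\qquad
y_j=-d+\delta z_j\ \text{ for a clock},\qquad y_*=c^2 .
\]
Clock $(0,0)$ has weight $\alpha$, clock $(R,1)$ has weight $\alpha'$, and the
other main types have weight $1$. The main types and $*$ have $\theta_j=1$. Each
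main type is given a twin with $\theta_j=\theta$.

Let $\delta>0$ be small. A neutral multiset cannot contain $*$, and it must have
$d$ times as many registers as clocks. Since it has at most $d+2$ members, it
consists of one clock and $d$ registers whose labels add up to zero. So (A1) and
(A2) hold.

\begin{lemm}\label{l:count}
Let $r=R+1$ and $N=c+2r$. Then
\begin{equation}\label{e:count}
\lim_{\delta\downarrow0}\ \lim_{\theta\to\infty}\ \lim_{t\to0}\
t^r[\alpha\alpha'\beta^3]L_N=\frac{2U_0\Gamma_0^R}{c^{2+2a}(c-1)^r}\,X_V,
\end{equation}
where
\[
U_0=-\frac1{c^2}\Bigl(\frac1{2c^2-1}-\frac1{2c^2+d}\Bigr)\ne0,\qquad
\Gamma_0=(1-d)\Bigl(1+\frac1d+\frac1{d^2}\Bigr)\ne0 .
\]
\end{lemm}

\begin{proof}
Number the states in (\ref{e:pole}) as $A_0,\dots,A_R$. As $\theta\to\infty$, only
the sequences made of main types survive. To contribute to the coefficient of
$\alpha\alpha'$, a sequence must contain both clock $(0,0)$ and clock $(R,1)$.

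An exchange either replaces two registers or replaces the clock and one register.
Suppose that $(\ell,e)$ and $(h,i,\xi)$ are replaced by $(\ell',e')$ and
$(h',i',\xi')$. The sum of the labels is conserved, so $h'=h$, $\xi'=\xi$ and
$\ell'-\ell=i'-i$. Suppose that this common difference $n$ is positive. The
entries coming from $\mathbf q$ show that the progressions
\[
\{\ell+1,\dots,\ell+n\}\quad\text{and}\quad\{jd+h:\ i\le j<i+n\}
\]
have the same mean and variance. Their variances are $(n^2-1)/12$ and
$d^2(n^2-1)/12$. Since $d\ge2$, we get $n=1$ and $\ell'=id+h$. The case
$\ell'<\ell$ is symmetric. So an exchange moves the clock by at most one. As there
are only $R$ exchanges, the clock must read $0,1,\dots,R$ in this order or in the
reverse order.

Consider the increasing order. Exchange number $id+h$ replaces a register
$(h,i,\xi)$ by $(h,i+1,\xi)$. The first $d$ exchanges require $A_0$ to contain a
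register $(h,0,\xi_h)$ for every $h$, and these fill all $d$ places. The
assignments $\xi_h$ then determine the whole sequence. Neutrality of $A_0$ says
that $\sum_h\langle\xi_h\rangle=V$. For $1\le i\le p$, neutrality of $A_{id}$ says
that $\sum_hb_i(\xi_h)=1$, which is the $i$th equation of (\ref{e:exact}).

Conversely, each solution counted by $X_V$ gives such a sequence. The first five
entries of the labels add up to zero by construction. Between multiples of $d$,
the last entries of the registers add up to $0$, $1$ or $2$, so the required clock
exists. Thus there are $X_V$ increasing sequences, and by reversal there are $X_V$
decreasing ones.

Formula (\ref{e:Gamma}) applies to every exchange in these sequences. As
$\delta\downarrow0$, $y_j$ tends to $-d$ for a clock and to $1$ for a register.
Apart from the weights, $U(A_0)$ tends to $U_0$ and each $\Gamma$ tends to
$\Gamma_0$, in both directions. Each $\theta(A_\ell)$ equals $c-1$.
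\end{proof}

\subsection{Proof of Theorem~\ref{t:hyper}}

It remains to compute the left side of (\ref{e:count}) from actual queues. Put
$H=cQ2^{\lceil v/d\rceil}$. In this proof, \textit{polynomial} means bounded by a
constant times an absolute power of $H$. The number of types, the order $N$ and
the integers $z_j$ are all polynomial.

\begin{enumerate}
\item \textit{Clear denominators.} Treat $t'=\theta t$ as a separate variable, and
add a further variable $x$ to every weight. Every $\mu(A)$ has the form
\[
n_1t+n_2t'+n_3+n_4\delta,
\]
where the $n_i$ are integers with $n_1,n_2\ge0$, $1\le n_1+n_2\le c$,
$|n_3|\le c^3$ and $|n_4|\le c\max_j|z_j|$. The number of such forms is
polynomial, although the number of states need not be. Let $\Omega$ be the product
of all these forms, raised to the power $2N+1$. By Lemma~\ref{l:paths},
$\Omega L_N$ is a polynomial with integer coefficients in the seven variables
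$\alpha,\alpha',\beta,\delta,x,t,t'$. Its degree has a polynomial bound $K$.

\item \textit{Evaluate on a grid of actual queues.} Let the variables run over the
integers in
\[
\alpha,\alpha',\beta,\delta\in[0,K],\qquad x\in[K+1,2K+1],\qquad t,t'\in[T,T+K].
\]
All weights are then positive. For a large enough polynomial $T$, all factors of
$\Omega$ are positive, and the ratio of any two rates is at most $1+\delta_0$.
Divide the rates by the smallest rate, and the weights by their sum. This gives a
distribution $G$ allowed by the theorem, described by fractions with polynomial
numerators and denominators. It satisfies the hypotheses of
Proposition~\ref{p:recover}. By homogeneity, polynomially many bits of $L_N(G)$
determine the integer $\Omega L_N$ exactly.

\item \textit{Interpolate.} The grid has polynomially many points, so we recover
$\Omega L_N$ in polynomial time. Put $x=0$ and $t'=\theta t$, and take the
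coefficient of $\alpha\alpha'\beta^3$. Each limit in (\ref{e:count}) is then found
by comparing extreme coefficients of a known numerator and denominator. This gives
$X_V$, and we sum over $V$.
\end{enumerate}

For (a), take $d=v$ and use Proposition~\ref{p:recover}(ii). Then $H=O(Q^2)$, and
the reduction takes polynomial time even with all data in unary.

For (b), fix $c$ and use Proposition~\ref{p:recover}(i). The running time of the
reduction, the size of each instance and the precision requested are all
$O(H^C)$, with $C$ absolute. An algorithm as in (b) would solve (\ref{e:exact}) in
time
\[
O\bigl(H^{C(1+\gamma c)}\bigr)\le\mathrm{poly}(Q)\,2^{C(1+\gamma c)Q/(c-2)} .
\]
For $\gamma=\kappa_0/(2C)$ and all large $c$, this contradicts ETH. \qed

\section{Simulation versus exact evaluation}

The lower bounds can be compared with what known methods achieve. Estimate
(\ref{e:harris}) below holds uniformly over the instances of
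Theorem~\ref{t:fixed}. So $O(\log(1/\epsilon))$ steps of (\ref{e:KW}), started
empty and uniformized as in Section~\ref{a:proofs}, give an estimator of $F$ with
bias $O(\epsilon)$ and bounded variance. Averaging $\epsilon^{-2}$ independent
runs gives a root mean square error of $O(\epsilon)$, and exact sampling as in
\cite{BPS} removes the bias altogether.

Our reductions also apply to randomized algorithms, after taking medians of
repeated runs. If ETH holds for randomized algorithms, then
Theorem~\ref{t:fixed}(b) says that no method can improve on simulation by more
than the value of the exponent. Similarly, Theorem~\ref{t:hyper}(b) says that the
exponent in the matrix size $\binom{m+c-1}{c}\le m^c$ is of the right order.

\begin{rem}
The theorems concern worst-case evaluation to high precision. They do not rule out
good approximations, formulas for special families of distributions, or
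representations that are themselves expensive to evaluate.
Theorem~\ref{t:fixed} uses service times written in binary.
Theorem~\ref{t:hyper}(a) uses instances with light load, because the width $\eta$
in Lemma~\ref{l:analytic} depends on $c$. We have not proved that part with
$\rho/c$ confined to a fixed interval as $c$ grows.
\end{rem}

\appendix

\section{Appendices}

\subsection{Detailed algorithm steps for
Proposition~\ref{p:recover}}\label{a:cont}

In case (i), take $\nu=\rho_+G/E(S)$ and $I=[\rho_-/\rho_+,1]$. In case (ii), take
$\nu=G/100$ and $I=[1/2,1]$. By Lemma~\ref{l:analytic} or Lemma~\ref{l:light}
respectively, $h(z)=F(z\nu)$ is analytic and bounded by $C$ on the closed
$\eta$-neighborhood of $[0,1]$. We may take $\eta\le1$ to be rational. In case
(ii), $\eta$ and $C$ are absolute. The $N$th Taylor coefficient of $h$ at $0$ is
$L_N(\nu)$, which differs from $L_N(G)$ by a known factor of size $2^{\pm O(N)}$.

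Call a polynomial a \textit{$K$-approximation at $z$} if it has degree at most $K$
and is within $O(2^{-K})$ of $h$ on the disc of radius $\eta/4$ about $z$.

\begin{enumerate}
\item Fix a rational subinterval of $I$ with length $\ell\le\eta/8$ and midpoint
$z_0$. Interpolate $h$ at $K+1$ equally spaced points spanning it. Apply Hermite's
remainder formula on the circle of radius $\eta$ about $z_0$. On the disc of
radius $\eta/4$, the error is at most
\[
\frac{4C}3\Bigl(\frac{1/4+1/16}{1-1/16}\Bigr)^{K+1}=\frac{4C}3\,3^{-K-1}.
\]
The Lagrange basis polynomials are bounded by $(2e\eta/\ell)^K$ on this disc. So
values correct to $O(K)$ bits give a $K$-approximation at $z_0$.

\item Given a $K$-approximation at $z$, let $z'=(z-\eta/8)^+$. Expand the
polynomial about $z'$ and truncate it at degree $K/2$. By Cauchy's estimate, its
$j$th coefficient differs from that of $h$ by $O(2^{-K}(8/\eta)^j)$. On the disc
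of radius $\eta/4$ about $z'$, these errors add up to $O(2^{-K/2})$. The omitted
tail of $h$ is $O(4^{-K/2})$. So we have a $K/2$-approximation at $z'$.

\item After $\lceil8/\eta\rceil$ repetitions of Step 2, we have a
$K'$-approximation at $0$, where $K'=2^{-\lceil8/\eta\rceil}K$. Its $N$th
coefficient is within $O(2^{-K'}(4/\eta)^N)$ of $L_N(\nu)$.
\end{enumerate}

A suitable $K=O(N+k)$ therefore gives the required accuracy. All steps are done in
exact rational arithmetic, in time bounded by a constant times an absolute power
of $K$. \qed

\subsection{Proofs}\label{a:proofs}

\begin{proof}[Proof of Lemma~\ref{l:analytic}]
Put $M=4c$. For $z\in[0,1]$, add customers with zero service time to the input
$z\nu$ until the total arrival rate is $M$. This does not change the workload, nor
the law of $D$. Let $P_z$ be the resulting transition kernel of (\ref{e:KW}). It
is affine in $z$, so $P_z=P_0+z\dot P$ with $\dot P=P_1-P_0$.

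Let $V(\mathbf w)=\sum_ie^{\kappa w_i}$, where $0<\kappa\le1/4$ is chosen so that
$\rho'=\rho_++16\kappa M<c$. Since
$e^{\kappa s}-1\le\kappa s+16\kappa^2e^{s/2}$, the service times of the new input
satisfy $E(e^{\kappa S})-1\le\kappa\rho'/M$. Using
$e^{\kappa x^+}\le1+e^{\kappa x}$ and $e^{\kappa w_1}\le V(\mathbf w)/c$, we get
\[
P_zV\le c+\frac{M+\kappa\rho'/c}{M+\kappa}\,V .
\]
The factor in front of $V$ is less than $1$. Also $E(S)\le1/4$, so
$P(S\le1)\ge1/2$. For any $R$, it follows that on $\{V\le R\}$,
\[
P_z(\mathbf w,\{\mathbf 0\})\ge\tfrac12\exp\bigl(-M(1+\kappa^{-1}\log R)\bigr).
\]

We use the following form of Harris' theorem \cite[Theorems 1.2 and 1.3]{HM}.
Suppose that $PV\le\gamma V+K$ with $\gamma<1$. Suppose also that
$P(\mathbf w,\cdot)$ dominates $\alpha>0$ times a fixed probability measure on
$\{V\le R\}$, for some $R>2K/(1-\gamma)$. Then $P$ is geometrically ergodic in the
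norm $\|g\|=\sup|g|/(1+V)$, with constants depending only on $\gamma$, $K$,
$\alpha$ and $R$. In our case the stationary laws $\pi_z$ therefore satisfy
\begin{equation}\label{e:harris}
\|P_z^ng-\pi_z(g)\|\le C_1\gamma_1^n\|g\|,\qquad\pi_z(V)\le C_1,
\end{equation}
where $C_1$ and $\gamma_1<1$ depend only on $c$ and $\rho_+$.

The operators $\dot P$ and $H_zg=\sum_{n\ge0}(P_z^ng-\pi_z(g))$ are thus uniformly
bounded. We now use the usual perturbation series \cite{Schw}. Since
$(I-P_z)H_zg=g-\pi_z(g)$, we have
$\pi_{z'}-\pi_z=(z'-z)\pi_{z'}\dot PH_z$ for $z,z'\in[0,1]$. Take
$g(\mathbf w)=f(w_1)$, which has $\|g\|\le1/\kappa$. Iterating the identity gives
\[
F(z'\nu)=\sum_{n\ge0}(z'-z)^n\,\pi_z(\dot PH_z)^ng
\]
for $z'$ near $z$. The series converges and is uniformly bounded on a complex disc
about $z$, whose radius depends only on $c$ and $\rho_+$. Two such series agree
where their discs overlap, because they agree on a real interval there.
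\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:long}]
Call the customer with service time $y$ \textit{long} and the other $N$ customers
\textit{short}, and let $\sigma=s_1+\cdots+s_N$. Let the long customer arrive at
time $b<0$. For a set $\mathcal C'$ of short customers, let $\phi_b(\mathcal C')$
be the value of $\phi$ with the long customer added. Put
$\psi_y(b)=\int\nabla\phi_b\,d\mathbf t$, where $\nabla$ and the integral involve
only the short customers. Then
\begin{equation}\label{e:psi}
\Phi^{(c)}_{N+1}(y,\mathbf s)
=\int_{-\infty}^0\bigl(\psi_y(b)-\Phi_N^{(c)}(\mathbf s)\bigr)\,db .
\end{equation}

Form clusters as in Lemma~\ref{l:light}, using only the short customers. Since
$c\ge2$, some short customer is in service whenever one is present. So no short
customer is present outside the clusters. The long customer therefore starts
service by time $b+\sigma$, and a customer arriving at $0$ would start by time
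$\sigma$.

Only the cluster containing $b$ affects when the long customer starts. Given that
time, only the cluster containing $0$ affects $\phi_b$. Hence $\nabla\phi_b=0$
unless all the $t_i$ lie in $[b-\sigma,b+\sigma]\cup[-\sigma,0)$. We divide the
integral (\ref{e:psi}) into three ranges.

If $-\sigma<b<0$, the long customer stays beyond time $\sigma$. So
$\psi_{y+1}(b)=\psi_y(b)$.

If $\sigma-y<b<-\sigma$, the long customer starts before the cluster containing
$0$ begins, and stays beyond time $\sigma$. That cluster sees exactly $c-1$
servers. So $\psi_y(b)=\Phi_N^{(c-1)}(\mathbf s)$.

If $b<\sigma-y$, then $b<-3\sigma$. The short customers arriving in
$[b-\sigma,b+\sigma]$ have then left by time $-\sigma$, and the long customer has
started. Move all these arrivals, and $b$, one unit earlier, and increase $y$ by
one. The long customer leaves at the same time as before, so nothing changes after
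time $-\sigma$. Hence $\psi_{y+1}(b-1)=\psi_y(b)$.

When $y$ increases by one, the first and third ranges therefore contribute the
same amounts to (\ref{e:psi}) as before. The second range grows by one unit of
length, which proves the identity.
\end{proof}

\end{document}
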